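\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\volume}{{\rm volume}}
\newcommand{\lov}{{\rm lov}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\title{An elementary proof of the entropy bound for meromorphic correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh and Sibony bounded the topological entropy of a meromorphic
correspondence on a compact K\"ahler manifold in terms of its dynamical
degrees. We give a short proof of their theorem, including the
existence of these degrees. It rests on Stokes' formula, applied to an
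explicit family of forms on the product of two spaces of orbits. It
needs neither the regularization of currents nor the Calabi--Yau theorem.
\end{abstract}

\noindent
{\bf AMS classification:} 37B40, 37F05, 37F80, 32Q15

\noindent
{\bf Key-words:} correspondence, entropy, dynamical degree, B\'ezout inequality


\section{Introduction}

Consider a connected compact K\"ahler manifold $(X,\omega)$ of dimension
$k$, and a meromorphic correspondence $f$ on it. Three growth rates are
attached to the iterates $f^n$. The topological entropy $h(f)$ counts the
orbits that can be told apart at a fixed scale. The dynamical degree
$d_p(f)$ is the growth rate of the mass of $(f^n)^*\omega^p$. Finally,
the orbits of length $n$ sweep out a $k$-dimensional cycle
$\Gamma_{[n]}$ in $X^{n+1}$, and Gromov's invariant is
$$\lov(f):=\lim_{n\to\infty}\frac1n\log\volume(\Gamma_{[n]}).$$
Sections \ref{s_corr} and \ref{s_entropy} contain the definitions. The
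purpose of this note is an elementary proof of the following theorem of
Dinh and Sibony \cite[Theorem 1.1]{DS08}.

\begin{theorem} \label{t_main}
For every meromorphic correspondence $f$ on a compact K\"ahler manifold
of dimension $k$, the limits defining $d_p(f)$ and $\lov(f)$ exist, and
$$h(f)\leq\lov(f)=\max_{0\leq p\leq k}\log d_p(f).$$
\end{theorem}

Gromov \cite{Gromov} treated holomorphic maps, and we keep his argument
for the inequality. The difficulty lies in the upper bound for
$\lov(f)$ and in the existence of the degrees. For meromorphic maps
\cite{DS05,DS04}, and then for correspondences \cite{DS08}, Dinh and
Sibony obtained both from a regularization theorem for positive closed
currents. In the K\"ahler case, that theorem is proved by building singular
kernels on the blow-up of the diagonal and iterating them through a
scale of $L^q$ spaces; it is then combined with Skoda's extension
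theorem. A second route, taken by Dang \cite{Dang} for the existence of
the degrees of a map, uses the reverse Khovanskii--Teissier inequality of Xiao
and Popovici \cite{Xiao,Popovici,LX}. On K\"ahler manifolds it relies on
the Calabi--Yau theorem and on resolution of singularities. For
projective varieties there are algebraic methods, see
\cite{Truong,Dang,FTX}. For maps, Hu \cite{Hu} has recently sharpened the volume
estimate by means of the mixed Hodge--Riemann relations.

Our proof uses none of these tools. An orbit of length $m+n$ is a pair of
orbits, of lengths $m$ and $n$, such that the end of the first and the
start of the second form a point of the diagonal of $X^2$. We integrate
over \emph{all} pairs of orbits a smooth positive closed form which
concentrates on this diagonal. Stokes' formula and Fubini's theorem then
give a single inequality, Proposition \ref{p_cut}. One application of it
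yields the existence of the degrees, and $k$ applications yield the
volume bound. Apart from basic properties of analytic sets, we
quote only two classical facts due to Lelong.

The concentrating forms are those of Demailly and P\u{a}un
\cite[Lemma 2.1]{DP}, who used them on the diagonal to study the K\"ahler
cone; we prove the estimate that we need. The idea of working with
positive forms near the diagonal also underlies \cite{DS04}, and the
reduction of the volume to degrees, one factor at a time, follows
\cite{DS05,DS08}. Our contribution is to apply the Demailly--P\u{a}un
forms directly to spaces of orbits, so that no current has to be
regularized, pulled back or extended.


\section{Concentration of mass on the diagonal} \label{s_diag}

We write $dd^c=\frac{i}{2\pi}\partial\overline\partial$, and ``positive''
means semi-positive. A product of $l$ positive $(1,1)$-forms defines a
positive measure on any complex submanifold of dimension $l$, and this
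measure is monotone in each factor. Integrals over an analytic set are
taken over its regular part. Here are the two facts mentioned above.

\begin{theorem}[Lelong \cite{Lelong}; see {\cite[Chapter III]{Demailly}}]
\label{t_lelong}
Let $Z$ be an analytic subset of pure dimension $l$ of a complex manifold $M$.
\begin{enumerate}
\item[i)] If $M$ is compact, smooth $2l$-forms on $M$ are integrable
over $Z$, and exact ones have integral zero.
\item[ii)] If $M$ is a Euclidean ball of radius $\rho$ in $\C^N$ whose
center lies in $Z$, the volume of $Z$ is at least $\pi^l\rho^{2l}/l!$.
\end{enumerate}
\end{theorem}

Let $\Delta$ be the diagonal of $X^2$, let $\pi_1,\pi_2:X^2\to X$ be the
projections, and put $\Omega:=\pi_1^*\omega+\pi_2^*\omega$. Our tool is
the following inequality of B\'ezout type.

\begin{proposition} \label{p_bezout}
There is a constant $A>0$, depending only on $(X,\omega)$, with the
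following property. Let $M$ be a compact complex manifold, $F:M\to X^2$ a
holomorphic map and $Z\subset M$ an analytic set of pure dimension $2k$.
Let $Z'$ be an open subset of the regular part of $Z$ such that $F_{|Z'}$ is
locally biholomorphic, and put $D:=Z'\cap F^{-1}(\Delta)$. If $\Phi$ is a
product of $k$ smooth positive closed $(1,1)$-forms on $M$, then
$$\int_D\Phi\leq A^k\int_Z\Phi\wedge F^*\Omega^k.$$
\end{proposition}

For $\epsilon>0$, consider the positive form
$\gamma_\epsilon:=dd^c\log(\epsilon^2+|t|^2)$ on $\C^k$. The
Fubini--Study volume $\gamma_1^k$ is a probability measure, and
$\gamma_\epsilon^k$ is its image under $t\mapsto\epsilon t$. So
$\gamma_\epsilon^k$ tends to the Dirac mass at $0$ as $\epsilon\to0$. We
first transplant these forms to $X^2$.

\begin{lemma} \label{l_forms}
There are a constant $A>0$ and smooth functions $u_\epsilon$ on $X^2$
such that the forms $\theta_\epsilon:=A\Omega+dd^cu_\epsilon$ are
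positive. Moreover, each point of $\Delta$ has a neighbourhood on which
$\theta_\epsilon\geq w^*\gamma_\epsilon$ for all $\epsilon>0$, where
$w(x,y)=z(x)-z(y)$ for some local coordinate system $z$ of $X$.
\end{lemma}

\begin{proof}
Each point of $X^2$ has a neighbourhood carrying a holomorphic map $w$ to
$\C^k$ with $|w(x,y)|$ comparable to $\dist(x,y)$. Indeed, take
$z(x)-z(y)$ at a point of $\Delta$, and a non-zero constant elsewhere.
Choose finitely many such neighbourhoods $W_a$, with maps $w_a$, and smooth
functions $0\leq\chi_a\leq1$ compactly supported in $W_a$, so that the
interiors of the sets $\{\chi_a=1\}$ cover $X^2$. Put
$$g_a:=\epsilon^2+|w_a|^2\quad\text{and}\quad g:=\sum_a\chi_a^2g_a.$$
These functions are comparable to $\epsilon^2+\dist(x,y)^2$, uniformly in
$\epsilon$. Hence $B^{-1}\leq g_a/g\leq B$ on $W_a$, for a constant $B$
independent of $\epsilon$.

We compute outside the boundaries of the open sets $\{\chi_a>0\}$, that
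is, on a dense open set, and we sum only over the indices with $\chi_a>0$.
The functions $v_a:=\log(\chi_a^2g_a/g)$ satisfy $\sum e^{v_a}=1$, so
$$0=\sum e^{v_a}\big(dd^cv_a+dv_a\wedge d^cv_a\big)\geq\sum e^{v_a}dd^cv_a.$$
Since $dd^c\log g_a=w_a^*\gamma_\epsilon$, this reads
$$dd^c\log g\geq\sum\frac{g_a}{g}
\Big(\chi_a^2\,w_a^*\gamma_\epsilon+\chi_a^2\,dd^c\log\chi_a^2\Big).$$
The forms
$\chi_a^2\,dd^c\log\chi_a^2=2\chi_a\,dd^c\chi_a-2\,d\chi_a\wedge d^c\chi_a$
are bounded and do not depend on $\epsilon$. Thus, with
$u_\epsilon:=B\log g$ and a large constant $A$ independent of $\epsilon$,
$$A\Omega+dd^cu_\epsilon\geq\sum_a\chi_a^2\,w_a^*\gamma_\epsilon\geq0.$$
By continuity, this holds on all of $X^2$. Near a point of $\Delta$, some
$\chi_a$ equals $1$, and the corresponding $w_a$ has the form $z(x)-z(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_bezout}]
Let $0\leq\varphi\leq1$ be a continuous function with compact support in
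$Z'$. We claim that
\begin{equation} \label{e_liminf}
\int_D\varphi\,\Phi\leq\liminf_{\epsilon\to0}
\int_{Z'}\varphi\,\Phi\wedge F^*\theta_\epsilon^k.
\end{equation}
By a partition of unity, we may assume that the support of $\varphi$ is
small. If it misses $D$, the claim follows from the positivity of
$\theta_\epsilon$. Otherwise we use, through $F$, the functions
$z(x)$ and $w=z(x)-z(y)$ of Lemma \ref{l_forms} as coordinates on $Z'$.
Then $D=\{w=0\}$, and Fubini's theorem gives
$$\int_{Z'}\varphi\,\Phi\wedge F^*\theta_\epsilon^k
\geq\int_{Z'}\varphi\,\Phi\wedge w^*\gamma_\epsilon^k
=\int_{t\in\C^k}\Big(\int_{\{w=t\}}\varphi\,\Phi\Big)\gamma_\epsilon^k(t).$$
The inner integral is a continuous, compactly supported function of $t$.
So the last expression tends to $\int_D\varphi\,\Phi$, which proves
(\ref{e_liminf}).

Since $\Omega$ and $\Phi$ are closed, the form
$\Phi\wedge F^*(\theta_\epsilon^k-A^k\Omega^k)$ is exact on $M$. By
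positivity and Theorem \ref{t_lelong} i),
$$\int_{Z'}\varphi\,\Phi\wedge F^*\theta_\epsilon^k
\leq\int_Z\Phi\wedge F^*\theta_\epsilon^k=A^k\int_Z\Phi\wedge F^*\Omega^k.$$
It remains to let $\varphi$ increase to $1$ on $Z'$.
\end{proof}


\section{Orbits and dynamical degrees} \label{s_corr}

The definitions in this section and the next are those of \cite{DS08}. A
{\it meromorphic correspondence} $f$ is given by its graph, a finite sum
$\Gamma=\sum\Gamma_i$ of irreducible $k$-dimensional analytic subsets of
$X^2$, each of which is mapped onto $X$ by both $\pi_1$ and $\pi_2$.
Repetitions among the $\Gamma_i$ are allowed. The points over which
$\pi_{1|\Gamma}$ has an infinite fiber form a proper analytic
subset $I_1(f)$ of $X$.

An {\it $n$-orbit} consists of a word $\bi=(i_1,\ldots,i_n)$ and of points
$x_0,\ldots,x_n$ outside $I_1(f)$ with $(x_{r-1},x_r)\in\Gamma_{i_r}$ for
$1\leq r\leq n$. Let $S_i$ be the set of points of $\Gamma_i$ which are
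singular, or are critical for one of the two projections, or have a
coordinate in $I_1(f)$. It is a proper analytic subset of $\Gamma_i$. The
{\it regular} orbits with word $\bi$ form the set
$$R_\bi:=\big\{(x_0,\ldots,x_n)\in X^{n+1}:\
(x_{r-1},x_r)\in\Gamma_{i_r}\setminus S_{i_r}\text{ for }1\leq r\leq n\big\}.$$
This is a $k$-dimensional manifold, and each coordinate $x_r:R_\bi\to X$
is locally biholomorphic. It is Zariski open in the analytic set defined
by the conditions $(x_{r-1},x_r)\in\Gamma_{i_r}$. Hence its closure
$\overline R_\bi$ is analytic of pure dimension $k$, and
$\overline R_\bi\setminus R_\bi$ is negligible for integration.

Orbits with a generic starting point are regular. Indeed, put
$$E_0:=\varnothing,\qquad
E_n:=\bigcup_i\pi_1\Big(S_i\cup\big(\Gamma_i\cap\pi_2^{-1}(E_{n-1})\big)\Big).$$
Each $\Gamma_i$ is irreducible and $\pi_2(\Gamma_i)=X$. So, by induction and
Remmert's proper mapping theorem, $E_n$ is analytic of dimension less than
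$k$. By construction, a sequence with $x_0\notin E_n$ and
$(x_{r-1},x_r)\in\Gamma_{i_r}$ for all $r$ belongs to $R_\bi$. In
particular, $R_\bi$ is not empty.

Let $R_n$ be the disjoint union of the $R_\bi$ over all words of length
$n$, with $R_0:=X$. The cycle of the introduction is
$\Gamma_{[n]}:=\sum_\bi\overline R_\bi$. Write $\omega_r$ for the
pull-back of $\omega$ by $x_r$. For the product metric on $X^{n+1}$,
\begin{equation} \label{e_volume}
\volume(\Gamma_{[n]})=\frac1{k!}\int_{R_n}(\omega_0+\cdots+\omega_n)^k.
\end{equation}
The graph of $f^n$ is the direct image of $\Gamma_{[n]}$ under
$(x_0,x_n)$: its multiplicity at a generic point is the number of regular
$n$-orbits with these endpoints. The mass of $(f^n)^*\omega^p$ is therefore
$$\lambda_p(f^n):=\int_{R_n}\omega_0^{k-p}\wedge\omega_n^p,\qquad 0\leq p\leq k.$$
The following estimate is obtained by cutting orbits at time $m$.

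\begin{proposition} \label{p_cut}
Put $c:=(2A)^k$. For all $m,n\geq0$, $0\leq p\leq k$ and
$0\leq n_1,\ldots,n_p\leq n$,
$$\int_{R_{m+n}}\omega_0^{k-p}\wedge\omega_{m+n_1}\wedge\ldots\wedge\omega_{m+n_p}
\leq c\,\lambda_p(f^m)
\int_{R_n}\omega_0^{k-p}\wedge\omega_{n_1}\wedge\ldots\wedge\omega_{n_p}.$$
\end{proposition}

\begin{proof}
Fix words $\bi$ and $\bj$ of lengths $m$ and $n$. On
$M:=X^{m+1}\times X^{n+1}$, use coordinates
$(x_0,\ldots,x_m;x'_0,\ldots,x'_n)$, and write $\omega'_r$ for the
pull-back of $\omega$ by $x'_r$. We apply Proposition \ref{p_bezout} to
$$Z:=\overline R_\bi\times\overline R_\bj,\qquad Z':=R_\bi\times R_\bj,\qquad
F:=(x_m,x'_0),\qquad \Phi:=\omega_0^{k-p}\wedge\beta,$$
where $\beta:=\omega'_{n_1}\wedge\ldots\wedge\omega'_{n_p}$. The map $F$ is
locally biholomorphic on $Z'$, and concatenation identifies $D$ with
$R_{\bi\bj}$. Both factors of $Z'$ have dimension $k$, so only one term in
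the binomial expansion of $F^*\Omega^k=(\omega_m+\omega'_0)^k$ contributes.
We get
$$\int_D\Phi\leq A^k\binom kp
\Big(\int_{R_\bi}\omega_0^{k-p}\wedge\omega_m^p\Big)
\Big(\int_{R_\bj}(\omega'_0)^{k-p}\wedge\beta\Big).$$
Now sum over $\bi$ and $\bj$, and use $\binom kp\leq2^k$.
\end{proof}

Taking $n_1=\cdots=n_p=n$ gives
$\lambda_p(f^{m+n})\leq c\,\lambda_p(f^m)\lambda_p(f^n)$. By Fekete's
lemma applied to $c\,\lambda_p(f^n)$, the {\it dynamical degree}
$$d_p(f):=\lim_{n\to\infty}\lambda_p(f^n)^{1/n}$$
exists and is finite.


\section{Volume growth and entropy} \label{s_entropy}

A family of $n$-orbits is {\it $\epsilon$-separated} if any two of its
members either have different words, or satisfy
$\dist(x_r,x'_r)>\epsilon$ for some $r$.

\begin{definition} \rm
Let $N(n,\epsilon)$ be the largest cardinality of such a family. The
{\it topological entropy} of $f$ is
$$h(f):=\sup_{\epsilon>0}\,\limsup_{n\to\infty}\frac1n\log N(n,\epsilon).$$
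\end{definition}

We now prove the two assertions of Theorem \ref{t_main} that remain.

\begin{proof}[Proof of the equality]
Expand (\ref{e_volume}). Then $k!\,\volume(\Gamma_{[n]})$ is a sum of
$(n+1)^k$ non-negative terms of the form
$$J=\int_{R_n}\omega_{n_1}\wedge\ldots\wedge\omega_{n_k},\qquad
0\leq n_1\leq\cdots\leq n_k\leq n.$$
Apply Proposition \ref{p_cut} with $p=k$ and $m=n_1$. This lowers all the
indices by $n_1$, so the first factor becomes $\omega_0$. Apply it next with
$p=k-1$ and $m=n_2-n_1$, and so on. After $k$ steps, the remaining
integral is $\int_{R_{n-n_k}}\omega_0^k=\lambda_0(f^{n-n_k})$. Thus
$$J\leq c^k\,\lambda_k(f^{n_1})\,\lambda_{k-1}(f^{n_2-n_1})\cdots
\lambda_1(f^{n_k-n_{k-1}})\,\lambda_0(f^{n-n_k}).$$
Fix $\delta>\max_pd_p(f)$. There is a constant $C$ such that
$\lambda_p(f^m)\leq C\delta^m$ for all $p$ and all $m\geq0$. Hence
$J\leq c^kC^{k+1}\delta^n$. On the other hand, each $\lambda_p(f^n)$ is one
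of the terms $J$. Therefore
$$\max_p\lambda_p(f^n)\leq k!\,\volume(\Gamma_{[n]})
\leq c^kC^{k+1}(n+1)^k\delta^n.$$
Since $\delta$ can be taken arbitrarily close to $\max_pd_p(f)$, the limit $\lov(f)$
exists and equals $\max_p\log d_p(f)$.
\end{proof}

\begin{proof}[Proof of the inequality]
We first check that every $n$-orbit $(x_0,\ldots,x_n)$ with word $\bi$ lies
in $\overline R_\bi$. Over $X\setminus I_1(f)$, the map
$\pi_1:\Gamma_i\to X$ is finite, from a space of pure dimension $k$ to a
manifold of dimension $k$. So it is open there. It follows that any $x'_0$ close to
$x_0$ extends, step by step, to an orbit with word $\bi$ close to the given
one. If we choose $x'_0\notin E_n$, this orbit is in $R_\bi$.

The rest is Gromov's argument. Fix $\epsilon>0$. By compactness, there is
$\rho>0$ such that every $x\in X$ is the center of a coordinate ball of
radius $\rho$ which lies in $\{\dist(\cdot,x)<\epsilon/2\}$ and on which
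$\omega$ dominates the Euclidean K\"ahler form. Given an $n$-orbit with word
$\bi$, let $P\subset X^{n+1}$ be the product of the balls centered at
$x_0,\ldots,x_n$. In the product chart, $P$ contains the Euclidean ball of
radius $\rho$ around the orbit, and $\omega_0+\cdots+\omega_n$ dominates
the Euclidean form. By Theorem \ref{t_lelong} ii),
$$\volume(\overline R_\bi\cap P)\geq\pi^k\rho^{2k}/k!.$$
In an $\epsilon$-separated family, orbits with the same word have disjoint
sets $P$. Summing over the family, word by word, we obtain
$$N(n,\epsilon)\leq k!\,\pi^{-k}\rho^{-2k}\,\volume(\Gamma_{[n]}).$$
As $\rho$ does not depend on $n$, this gives $h(f)\leq\lov(f)$.
\end{proof}


\end{document}
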